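# Exact dressed Floquet scars in a Rydberg chain of arbitrary length

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical work on driven PXP rings of up to 30 atoms indicates that a protected zero-quasienergy space can contain a scar that becomes orthogonal to its parent state, keeps the parent's correlations, and carries an exponentially enhanced share of its weight. We prove all three properties in the thermodynamic limit for a ring whose drive differs from the uniform one on only four atoms. The scar has a closed form: one half of the Ivanov–Motrunich state is evolved for half a period. It is an exact nonthermal zero mode at every frequency and amplitude. For large system size $L$, the parent's weight exceeds the typical nullspace weight by at least $e^{0.047L}$, in an explicit region that reaches arbitrarily low frequencies. In the strictly uniform ring, the same correlations survive for a time proportional to $L$ at every frequency, and for almost every period they are carried by asymptotic zero-quasienergy eigenstates. We also derive the high-frequency decay rate of the uniform ring's nullspace weight, previously known only from fits.

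## Introduction

A generic driven many-body system is expected to obey the Floquet eigenstate thermalization hypothesis (ETH), according to which its eigenstates give infinite-temperature values to few-body observables [1,2]. Quantum many-body scars are exceptions to thermal behavior, best known from the PXP model of Rydberg-blockaded atoms [3,4]. That model also has exponentially many zero modes, protected by chiral symmetry together with reflection [3,5]. One of them is the state of Ivanov and Motrunich (IM), in which antipodal atoms are perfectly correlated [6]. It is related to rainbow scars [7] and entangled antipodal pair states [8].

Roy, Mukherjee, Sengupta and Sen [9] recently studied the fate of the IM state under a square-wave detuning [10]. They projected a rotated IM state onto the zero-quasienergy space of rings with $L\le30$. Its weight $W_0$ decreased with $L$ more slowly than that of a random state, and the projection kept antipodal correlations. The Rydberg vacuum behaved similarly. They therefore proposed dressed Floquet scars, characterized by $W_0/W_0^{\rm typ}\sim e^{\gamma_eL}$ with $\gamma_e>0$.

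Whether such scars exist at large $L$ has remained open. Later work showed that the Floquet index lies entirely at zero quasienergy and described the surrounding spectrum [11,12]. For domain walls in chiral ladders, Ref. [12] bounds the memory in the thermodynamic limit up to a long but finite time. Exact Floquet scars of matrix-product form are known for other blockaded drives [13,14], and the IM state is invariant under circuits whose layer Hamiltonians all annihilate it [6]. A modulated uniform detuning does not preserve the IM state.

In this Letter, we construct a dressed IM scar exactly, for every size and drive parameter, by retiming the Rabi drive of four atoms. We prove that it has the three properties proposed in Ref. [9]. We then use it to obtain rigorous results for the unmodified ring. All arguments are analytic.

## Floquet PXP model and protected nullspaces

Consider $L=2N\ge12$ atoms on a ring, with no two neighbors excited. Let $n_j=(1+\sigma^z_j)/2$, $\hat n=\sum_jn_j$ and $\tilde\sigma^\alpha_j=(1-n_{j-1})\sigma^\alpha_j(1-n_{j+1})$. At unit Rabi coupling, the uniform drive of Ref. [9] is

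$$U=e^{-i\tau H_+}e^{-i\tau H_-},\qquad H_\pm=\pm\lambda\hat n-X,\qquad X=\sum_j\tilde\sigma^x_j. \tag{1}$$

Here $\lambda>0$, the period is $T=2\tau=2\pi/\omega_D$, and $x=\lambda/(2\omega_D)$. We write $F_k$ for the Fibonacci numbers and $\phi$ for the golden mean. A ring of $k$ atoms has $d_k=F_{k-1}+F_{k+1}$ allowed configurations.

Divide the ring into halves $A=\{1,\dots,N\}$ and $B=\{N+1,\dots,2N\}$, and call $1,N,N+1,2N$ the *seam* atoms. We deliver the Rabi drive of each seam atom as one kick per period, $k_j=e^{i\kappa\tilde\sigma^x_j}$, with arbitrary $\kappa$. Between kicks the Hamiltonian is $A_\pm+B_\pm$, where

$$A_\pm=\pm\lambda\sum_{j=1}^{N}n_j-\sum_{j=2}^{N-1}\tilde\sigma^x_j \tag{2}$$

and $B_\pm$ is its translate by $N$ sites. With $a_\pm=e^{-i\tau A_\pm}$ and $b_\pm=e^{-i\tau B_\pm}$, the Floquet unitary is

$$U_\kappa=k_1\,a_+b_+\,k_{N+1}k_N\,a_-b_-\,k_{2N}. \tag{3}$$

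The detuning and the blockade are unchanged everywhere, and for $\kappa=T$ all atoms receive the same pulse area. Neighboring kicks generically fail to commute, so the halves interact. Since $A_\pm$ conserves $n_1$ and $n_N$, the $a_\pm$ commute with $b_\pm$, $b_\mp$, $k_{N+1}$ and $k_{2N}$. Likewise, the $b_\pm$ commute with $k_1$ and $k_N$.

The protected nullspace survives this change. Let $\mathcal C=(-1)^{\hat n}$, let $\mathcal P$ be the reflection $j\to L+1-j$, and put $\Gamma=\mathcal{CP}$. Then $\Gamma a_\pm\Gamma=b_\mp^{-1}$ and $\Gamma k_j\Gamma=k_{L+1-j}^{-1}$. Hence $U_\kappa=(\mathcal V\Gamma\mathcal V^\dagger)\Gamma$, with $\mathcal V=k_1a_+b_+k_{N+1}$.

As in Refs. [11,12], this product of two reflections gives an index bound. Their $+1$ eigenspaces each have dimension $(d_L+{\rm Tr}\,\Gamma)/2$, so they intersect in at least ${\rm Tr}\,\Gamma$ dimensions, on which $U_\kappa=1$. Counting reflection-symmetric configurations gives ${\rm Tr}\,\Gamma=F_N$.

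Let $\mathbb P_0$ project onto the zero modes, and set $W_0(\psi)=\langle\psi|\mathbb P_0|\psi\rangle$. Following Ref. [9], we compare it with the mean weight of a random chirality-even state in a nullspace of the protected dimension:

$$W_0^{\rm typ}=\frac{2F_N}{d_L+F_N}\sim e^{-\gamma_{\rm typ}L},\qquad \gamma_{\rm typ}=\tfrac12\ln\phi=0.2406\ldots \tag{4}$$

## Exact dressed Ivanov–Motrunich scar

The IM state [6] and the rotated parent of Ref. [9] are

$$|\Lambda\rangle=\frac1{\sqrt{d_N}}\sum_f(-1)^{|f|}|f\rangle_A|f\rangle_B,\qquad |\Lambda_r\rangle=e^{-i\pi x\hat n}|\Lambda\rangle. \tag{5}$$

The sum runs over allowed configurations of an $N$-site ring, and $|f|$ counts excitations. An unblocked antipodal pair is in the state $|{\downarrow\downarrow}\rangle-|{\uparrow\uparrow}\rangle$, and a blocked pair is down. Therefore

$$n_j|\Lambda\rangle=n_{j+N}|\Lambda\rangle,\qquad \tilde\sigma^\pm_j|\Lambda\rangle=-\tilde\sigma^\mp_{j+N}|\Lambda\rangle. \tag{6}$$

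It follows that $(A_\pm+B_\mp)|\Lambda\rangle=0$, and thus

$$a_\pm b_\mp|\Lambda\rangle=|\Lambda\rangle,\qquad k_jk_{j+N}|\Lambda\rangle=|\Lambda\rangle. \tag{7}$$

The IM state is stationary when the halves see opposite detunings. Under a uniform square wave they do so at times half a period apart. This suggests advancing one half by $T/2$:

$$|Z\rangle=e^{-iTB_+/2}|\Lambda\rangle=b_+|\Lambda\rangle=a_-^{-1}|\Lambda\rangle. \tag{8}$$

Applying the factors of Eq. (3) in order and using Eq. (7) gives

$$\begin{aligned}
a_-^{-1}|\Lambda\rangle&\xrightarrow{\ a_-b_-k_{2N}\ }b_-k_{2N}|\Lambda\rangle\xrightarrow{\ k_N\ }b_-|\Lambda\rangle=a_+^{-1}|\Lambda\rangle\\
&\xrightarrow{\ a_+b_+k_{N+1}\ }b_+k_{N+1}|\Lambda\rangle\xrightarrow{\ k_1\ }b_+|\Lambda\rangle.
\end{aligned} \tag{9}$$

Thus **$U_\kappa|Z\rangle=|Z\rangle$ for all $L$, $\lambda$, $T$ and $\kappa$**. The state also has $\Gamma=+1$, because $\Gamma b_+|\Lambda\rangle=a_-^{-1}|\Lambda\rangle$.

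This zero mode violates Floquet ETH at every frequency. Let $h_j^\pm=\pm\lambda n_j-\tilde\sigma^x_j$. For an interval $I\subset\{2,\dots,N-1\}$ of $\ell$ sites, define

$$B_I=\sum_{j\in I}h^+_{j+N},\qquad G_I=\sum_{j\in I}h_j^-+B_I.$$

Equation (6) gives $G_I|Z\rangle=b_+(b_+^\dagger B_Ib_+-B_I)|\Lambda\rangle$. Only two commutators of unit norm, at the ends of the interval, survive in $[B_+,B_I]$. Hence $\|G_I|Z\rangle\|\le2\tau$.

At infinite temperature, the diagonal part of $G_I$ and its $2\ell$ spin flips are orthogonal under the trace. Each flip contributes $2F_{L-1}/d_L>1/2$ to $\langle G_I^2\rangle_\infty$. Therefore

$$\langle Z|G_I^2|Z\rangle\le T^2,\qquad\text{whereas}\qquad\langle G_I^2\rangle_\infty>\ell. \tag{10}$$

For any fixed $\ell>T^2$, this is a few-body discrepancy that persists as $L\to\infty$.

The two-spin correlator used in Ref. [9] can also be bounded (Supplemental Material, Sec. I):

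$$\langle Z|\sigma^z_j\sigma^z_{j+N}|Z\rangle\ge1-2\left[\min\left\{0.38\,T,\ \frac{0.42\,T+1.5}{\lambda}\right\}\right]^2. \tag{11}$$

Its thermal value tends to $1/5$. On the line $x=1.2$ studied in Ref. [9], the bound exceeds $0.3$ for $\omega_D\ge2$ and $0.78$ for $\omega_D\ge3$, at every size.

The scar nevertheless becomes orthogonal to its parent. For every $T>0$ and noninteger $x$, we show in the same section that

$$\lim_{L\to\infty}\langle\Lambda_r|Z\rangle=0. \tag{12}$$

## Exponential enhancement of the nullspace weight

Suppose that at least one of the following holds:

$$\text{(a) }\omega_D\ge5;\qquad\text{(b) }\omega_D\ge3\text{ and }\lambda\ge5;\qquad\text{(c) }\lambda\ge10\,T\cosh(T/2). \tag{13}$$

Case (a) allows any amplitude, and case (c) allows any frequency. In the End Matter we prove that there are constants $c>0$ and $\gamma$, independent of $\kappa$, such that

$$|\langle\Lambda_r|Z\rangle|^2=c\,e^{-\gamma L}[1+o(1)],\qquad\gamma<\ln\frac{3\phi}{4}=0.1935\ldots \tag{14}$$

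Since $W_0(\Lambda_r)\ge|\langle\Lambda_r|Z\rangle|^2$, all sufficiently large rings obey

$$\frac{W_0(\Lambda_r)}{W_0^{\rm typ}}\ge e^{0.047L}. \tag{15}$$

The single state $|Z\rangle$ supplies this enhancement. Throughout the region (13), Eq. (11) keeps its antipodal correlator above $1/2$. For noninteger $x$, Eq. (12) forces $\gamma>0$. At high frequency $\gamma=O(T^2)$, so the enhancement exponent approaches $\gamma_{\rm typ}$, its largest possible value.

Equation (4) uses the protected count of zero modes, as Ref. [9] does. Accidental zero modes would raise the true typical weight. We have not excluded them at exactly uniform couplings, but an arbitrarily weak perturbation controls them.

To see this, give the atoms outside the seams Rabi couplings $w_j=w_{j+N}=w_{L+1-j}$. This preserves Eq. (9) and the index. For noninteger $x$ and almost every $(\kappa,w)$, the full nullspace has dimension $O(1.325^L)$ (Supplemental Material, Sec. II). For each $L$, the overlap in Eq. (14) keeps at least half its value when $w$ is close enough to uniform. The ratio of $W_0$ to the *true* typical weight then grows at least as $[(4/3)/1.325]^L$.

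## Uniformly driven ring

The exact solution also constrains the unmodified drive of Eq. (1). The drives $U$ and $U_{\kappa=0}$ differ only at the seams. For any observable $O$ supported at distance at least $r$ from them,

$$\big|\langle Z|U^{-n}OU^n|Z\rangle-\langle Z|O|Z\rangle\big|\le C\|O\|\,e^{vnT-r}, \tag{16}$$

where $C$ and $v$ are independent of $L$, $\lambda$ and $T$. Midway between the seams, the correlations (10) and (11) therefore persist for a time proportional to $L$. This includes frequencies below $\omega_D\approx1.5$, where the projected state of Ref. [9] loses its correlations.

These correlations are also carried by states of arbitrarily sharp zero quasienergy. Fix any $\lambda$, and any $T$ outside a countable set. For every $\varepsilon>0$ there is a distance $R$ such that every sufficiently large ring has a normalized state $|\Phi\rangle$ with

$$\|(U-1)|\Phi\rangle\|\le\varepsilon,\qquad\big|\langle\Phi|O|\Phi\rangle-\langle Z|O|Z\rangle\big|\le\varepsilon\|O\| \tag{17}$$

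for all $O$ supported farther than $R$ from the seams. Letting $\varepsilon\to0$ slowly with $L$ gives a Floquet counterpart of the asymptotic scars of Ref. [15]. Equations (16) and (17) are proved in Sec. III of the Supplemental Material.

Finally, the nullspace weight of the uniform ring has a closed form at high frequency. Fix $L$ and a noninteger $x$. Assume that the nullity of $X$ in the zero-momentum, $\mathcal P=+1$ sector equals its index, as Ref. [9] reports for the sizes studied there. Then (Supplemental Material, Sec. IV)

$$1-W_0(\Lambda_r)=\frac{d_{N-1}}{d_N}\,\frac{(2\pi x-\sin2\pi x)^2}{\lambda^4}\,L+O(T^5). \tag{18}$$

At $x=1.2$, with $d_{N-1}/d_N\approx1/\phi$, the loss per site is $0.809/\omega_D^4$. This gives $1.97\times10^{-4}$ at $\omega_D=8$, against the fitted decay rate $1.94\times10^{-4}$ of Ref. [9]. It lies within about 8% of all eight rates tabulated there for $2\le\omega_D\le8$.

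## Conclusions and outlook

We have proved that a protected Floquet nullspace can contain an exact scar that becomes orthogonal to its parent, retains its correlations, and carries an exponentially enhanced weight in the thermodynamic limit. The mechanism is a half-period shift between antipodal atoms. It reflects an antiunitary analogue of time-glide symmetry [16]: with $\mathcal K$ denoting complex conjugation, $U=(e^{-i\tau H_+}\mathcal{CK})^2$. Equation (9) holds equally for any waveform with $\lambda(t+T/2)=-\lambda(t)$, with $a_\pm$ and $b_\pm$ the half-period propagators.

Three questions remain open. First, our exact eigenstate needs the four retimed atoms. For the strictly uniform ring we obtain asymptotic eigenstates, but not the exponential enhancement. Second, we have not shown that $|Z\rangle$ dominates the projection $\mathbb P_0|\Lambda_r\rangle$, which may contain other zero modes. Third, the construction does not apply to the vacuum parent.

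## End Matter

Here we prove Eq. (14). By Eq. (6), $|\Lambda_r\rangle=e^{-i\lambda\tau\hat n_B}|\Lambda\rangle$, where $\hat n_B$ counts the excitations in $B$. The end spins of $B$ are conserved by $b_+$, and at most one of them is up in $|\Lambda\rangle$. Hence

$$\langle\Lambda_r|Z\rangle=\frac{z_{N-2}+2z_{N-3}}{d_N},\qquad z_k={\rm Tr}_k\big[e^{i\lambda\tau\hat n}e^{-i\tau H_+}\big], \tag{19}$$

where ${\rm Tr}_k$ refers to an open blockaded chain of $k$ sites.

The Dyson series writes $z_k$ as a sum over spin histories on a time circle of length $\tau$. Each flip carries the weight $ie^{\pm i\lambda t}dt$, and neighbors are never up simultaneously. A site that is always down has weight one and cuts the chain.

Let $p_j$ be the total weight of a run of $j$ adjacent sites, none of which is always down. Thus $p_0=1$ and $p_1=z_1-1$. Decomposing at the first cut gives $z_k=\sum_{j=0}^kp_jz_{k-j-1}$ with $z_{-1}=1$, or

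$$\sum_{k\ge0}z_{k-1}s^k=\frac1{1-s-s^2-E(s)},\qquad E(s)=(p_1-1)s^2+\sum_{j\ge2}p_js^{j+1}. \tag{20}$$

On the circle $|s|=3/4$, the function $|1-s-s^2|^2$ is concave in $\cos\arg s$. Checking $s=\pm3/4$ therefore gives $|1-s-s^2|\ge5/16$. Suppose that

$$\mathcal E:=|p_1-1|+\sum_{j\ge2}|p_j|\,(3/4)^{j-1}<\frac59. \tag{21}$$

Then $|E|<5/16$ on the circle. By Rouché's theorem, the denominator in Eq. (20) has exactly one zero $1/\mu$ inside it, and that zero is simple. Consequently

$$z_k=c'\mu^k+O[(4/3)^k],\qquad c'\ne0,\quad|\mu|>4/3.$$

Since $|z_k|\le F_{k+2}$, we have $|\mu|\le\phi$, so $\mu+2\ne0$. Equation (19) now gives Eq. (14), with $\gamma=\ln(\phi/|\mu|)$. It remains to verify Eq. (21).

*One site.* The histories with at least one flip have total absolute weight $\beta=2\cosh\tau-2$. With $\Omega=\sqrt{\lambda^2+4}$, direct evaluation also gives

$$2-z_1=2\Big[1-\cos\tfrac{(\Omega-\lambda)\tau}2\Big]+2\Big(1-\tfrac\lambda\Omega\Big)\sin\tfrac{\lambda\tau}2\sin\tfrac{\Omega\tau}2.$$

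Using $\Omega-\lambda\le2/\lambda$, we obtain

$$|p_1-1|\le\min\{\beta,\ (\tau^2+4)/\lambda^2\}. \tag{22}$$

*Longer runs.* Every site in a run of length $j\ge2$ must flip. For $j=2$, inclusion–exclusion applied to ${\rm Tr}_k\,e^{\tau X}$ gives the absolute weight

$$\bar p=2\cosh(\sqrt2\tau)-4\cosh\tau+2.$$

A further site must be down at a time when its neighbor is up. Its flip times then determine its history, so its absolute weight is at most $\cosh\tau-1=\beta/2$. Thus

$$|p_j|\le\bar p\,(\beta/2)^{j-2}. \tag{23}$$

*Large amplitude.* Fix the histories of the even-numbered sites in a run. Each odd-numbered site then evolves independently on the arcs of time where it is unblocked, starting and ending down.

Parametrize an arc by $0\le t\le l$. The drive phase $u(t)$ rotates at rate $\lambda$, with at most one jump where the time circle closes. The amplitude $g(t)$ to be down obeys $|g|\le1$ and

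$$g(l)-1=-\int_0^l dt'\,u(t')g(t')\int_{t'}^l dt\,\bar u(t).$$

The inner integral has modulus at most $4/\lambda$, so $|g(l)-1|\le4l/\lambda$. Multiplying over arcs and subtracting the always-down history leaves a weight of modulus at most $\eta=4\tau/\lambda$. Hence

$$|p_j|\le\beta^{\lfloor j/2\rfloor}\eta^{\lceil j/2\rceil}. \tag{24}$$

The three cases of Eq. (13) now follow.

- In case (a), $\tau\le\pi/5$, so $\beta<0.408$ and $\bar p<0.028$. Equations (22) and (23) give $\mathcal E<0.44$.
- In case (b), $\tau\le\pi/3$, so $\beta<1.201$, $\bar p<0.224$ and $|p_1-1|<0.204$. The same equations give $\mathcal E<0.51$.
- In case (c), we may assume $\tau\ge\pi/5$. Then $\eta\le1/5$, $\beta\eta\le2/5$ and $|p_1-1|<0.028$. Equation (24) gives $\mathcal E<0.48$.

All three values are below $5/9$. As $T\to0$, we have $\mathcal E=O(T^2)$, so $\mu=\phi+O(T^2)$.

## Supplemental Material

We use two standard facts. Distances are measured on the folded ring, in which $j$ and $j+N$ are identified and the two seams merge.

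*Locality.* Consider a time-dependent chain with arbitrary one-site terms and bounded three-site terms. If $O'$ acts on a bounded number of sites at distance $r$ from the support of $O$, the Lieb–Robinson bound [17] gives $\|[O(t),O']\|\le C\|O\|\|O'\|e^{v|t|-r}$. Evolution for a fixed time therefore enlarges a support by $R$, up to an error that vanishes as $R\to\infty$, uniformly in $L$.

*Clustering.* On the folded ring, $|\Lambda\rangle$ and $|\Lambda_r\rangle$ are matrix product states whose transfer matrix has nonzero eigenvalues $\phi$ and $-1/\phi$. Expectation values on distant arcs therefore factorize, with an error exponentially small in their separation [18]. By locality, factorization at large separation also holds in $|Z\rangle$.

### I. Correlations and orthogonality of the dressed IM scar

Equation (11) is trivial for seam atoms, whose occupations $b_+$ conserves. Consider any other site, and let $n$, $h$ and $\tilde\sigma^x$ denote $n_{j+N}$, $h^+_{j+N}$ and $\tilde\sigma^x_{j+N}$.

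For operators on $B$ that preserve the span of the configurations $f$, write $O(t)=e^{itB_+}Oe^{-itB_+}$ and $\|O\|_2=\|O|\Lambda\rangle\|$. This is a normalized Hilbert–Schmidt norm, so it is invariant under the evolution. Equation (6) gives

$$\langle Z|\sigma^z_j\sigma^z_{j+N}|Z\rangle=1-2\|n(\tau)-n\|_2^2.$$

The commutator $[B_+,n]$ flips an unblocked spin, while $[B_+,h]$ moves an excitation across one of two bonds. Counting the configurations on which they act gives, for $N\ge6$,

$$\|[B_+,n]\|_2^2=\|\tilde\sigma^x\|_2^2=\frac{2F_{N-1}}{d_N}\le\frac59,\qquad\|[B_+,h]\|_2^2\le\frac{4F_{N-2}}{d_N}\le\frac{20}{29}.$$

The first estimate yields $\|n(\tau)-n\|_2\le\tau\sqrt{5/9}$. Writing $\lambda n=h+\tilde\sigma^x$ also yields

$$\lambda\|n(\tau)-n\|_2\le\tau\sqrt{20/29}+2\sqrt{5/9}.$$

These two bounds imply Eq. (11).

To prove Eq. (12), let $M$ be the average of $G_I^2$ over all intervals of a fixed length $\ell$. In $|\Lambda_r\rangle$, an unblocked pair is in the state $|{\downarrow\downarrow}\rangle-e^{-2\pi ix}|{\uparrow\uparrow}\rangle$. Flips at different pairs give orthogonal states, so

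$$m_\ell:=\langle\Lambda_r|M|\Lambda_r\rangle=8\ell\sin^2(\pi x)\,F_{N-1}/d_N.$$

By clustering, $\|(M-m_\ell)|\Lambda_r\rangle\|\to0$ as $L\to\infty$. Since $M\ge0$, the Cauchy–Schwarz inequality and Eq. (10) give

$$m_\ell|\langle\Lambda_r|Z\rangle|\le|\langle\Lambda_r|M|Z\rangle|+o(1)\le T\sqrt{m_\ell}+o(1).$$

Taking $L\to\infty$ and then $\ell\to\infty$ proves Eq. (12).

### II. Dimension of the nullspace

The minors of $U_\kappa(w)-1$ are analytic in $(\kappa,w)$. Its nullity is therefore minimal outside a set of measure zero, and a bound at any one point holds almost everywhere.

Set $\kappa=0$ and scale $w$ to zero. To first order, $U_0-1$ is a multiple of $\sin(\pi x)\sum_jw_j\tilde\sigma^x_j$, up to a rotation. For noninteger $x$, it thus suffices to bound the nullity of this sum at one choice of $w$.

Keep $w_j\ne0$ only for $2\le j\le\lfloor N/2\rfloor-1$ and for the three symmetry images of this segment. At most ten atoms are then frozen. For each of their configurations we have four independent open chains, whose sites we label by $j$ using the symmetry.

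Each chain has an orthonormal basis of *words*. Their blocks are the short ones $|\pm\rangle|{\downarrow}\rangle$, where $\sigma^x|\pm\rangle=\pm|\pm\rangle$, and the long one $|{\downarrow\uparrow\downarrow}\rangle$. The final down spin may lie one site beyond the chain. To obtain this basis, go to the first undecided site and ask whether its right neighbor is down or up.

Put $\epsilon_j=\pm1$ if a short block of that sign starts at $j$, and $\epsilon_j=0$ otherwise. Words with the same $\epsilon_i$ for all $i<j$ share every block that starts before $j$. Compressed to their span, $\tilde\sigma^x_j$ is diagonal with entries $\epsilon_j$.

For Hermitian $K,K'$ and small $\delta\ne0$, the nullity of $K+\delta K'$ is at most that of $K'$ compressed to $\ker K$, as one sees by taking limits of null vectors. Apply this successively with $w_2\gg w_3\gg\cdots$. The generic nullity is then at most the number of *balanced* quadruples of words, meaning those with $\sum_{a=1}^4\epsilon_j^{(a)}=0$ for every $j$.

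This number is the average over phases $\theta_j$ of $\prod_af_a$, where $f_a=\sum_{\rm words}\exp(i\sum_j\theta_j\epsilon_j)$ is real. By Hölder's inequality, it suffices to count balanced quadruples for four identical chains.

Give each site of each word the weight $y^{1/4}$. When the four words are aligned, there are three kinds of balanced continuation:

- Four short blocks: 6 choices, each of weight $y^2$.
- Four long blocks: one choice, of weight $y^3$.
- Two of each: 12 choices, each of weight $y^{5/2}$.

The last kind leaves two aligned pairs, offset by one site. The lagging pair then adds either two opposite short blocks, of total weight $2y$, or two long blocks, of weight $y^{3/2}$. The weights $g_1,g_2$ for regaining alignment from offsets one and two obey

$$g_1=2yg_1+y^{3/2}g_2,\qquad g_2=2y+y^{3/2}g_1.$$

The total weight of a first return to alignment is therefore

$$6y^2+y^3+\frac{24y^5}{1-2y-y^3}.$$

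At $y=0.325$ the denominator is positive and this weight is below $0.95$. The weights of all finite balanced quadruples thus have a finite sum. Our quadruples have total length at most $L$, so their number is $O(y^{-L/4})=O(1.325^L)$.

### III. Asymptotic zero modes of the uniform ring

The drives $U$ and $U_0$ differ by four bounded terms. Duhamel's formula, locality and $U_0|Z\rangle=|Z\rangle$ give Eq. (16). For fixed $n$, they also give

$$U^n|Z\rangle=u_n|Z\rangle,\qquad u_n=U^nU_0^{-n},$$

where the unitary $u_n$ is localized near the seam, uniformly in $L$.

We will average over time. To prevent this average from cancelling, we first insert markers that make successive states nearly orthogonal. In the infinite chain, define the real autocorrelation

$$c_n(T)=\langle\sigma_0^z\,U^n\sigma_0^zU^{-n}\rangle_\infty.$$

This is an entire function of $T$, by Araki's argument [19]. In a nested commutator whose support has been enlarged $i$ times, at most $1+2i$ Hamiltonian terms lie inside the support, and at most four enlarge it. With $\zeta=2(1+\lambda)n|T|$, the commutator series is therefore dominated by

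$$\sum_k\frac{\zeta^k}{k!}\sum_i\binom ki4^i(1+2i)^{k-i}=\exp\big(\zeta+4\zeta e^{2\zeta}\big)<\infty.$$

Also $c_n=1-4n^2T^2/(1+\phi^2)+O(T^3)$, so $c_n$ is not constant. Hence $|c_n|<1$ for all $n\ge1$, except at countably many $T$.

Let $S=\prod_{a=1}^k\sigma^z_{ar}$ consist of $k$ markers in $A$ with spacing $r$. Since $b_+$ acts only on $B$, the state $|Z\rangle$ is locally at infinite temperature in $A$. Locality and clustering give

$$\langle Z|SU^nS|Z\rangle=\langle Z|S\,(U^nSU^{-n})\,u_n|Z\rangle=c_n^k\,\langle Z|u_n|Z\rangle+o(1).$$

The error vanishes when $L\to\infty$ and then $r\to\infty$.

Choose an integer $m\ge8/\varepsilon^2$. Next choose $k$, and then $r$, so that these overlaps have modulus at most $1/(2m)$ for $1\le n<m$ and all large $L$. The vector

$$|\Psi\rangle=\sum_{n=0}^{m-1}U^nS|Z\rangle$$

then has squared norm at least $m/2$. The sum telescopes under $U-1$, so $\|(U-1)|\Psi\rangle\|\le2$. Its normalization $|\Phi\rangle$ satisfies the first part of Eq. (17).

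Finally, $|\Psi\rangle=Q|Z\rangle$ with $Q=\sum_{n<m}(U^nSU^{-n})u_n$. The numbers $m,k,r$ are fixed, so $Q$ is bounded and localized near the seam, uniformly in $L$. For $O$ supported farther than $R$ from the seam, clustering gives

$$\langle Z|Q^\dagger OQ|Z\rangle=\langle Z|Q^\dagger Q|Z\rangle\langle Z|O|Z\rangle+o(1)\|O\|\qquad(R\to\infty).$$

This proves the second part.

### IV. Floquet perturbation theory for the nullspace weight

Fix $\vartheta=\pi x$, so that $1/\lambda=O(T)$. Define

$$\Sigma^\pm=\sum_j\tilde\sigma_j^\pm,\qquad Y=i(\Sigma^+-\Sigma^-),\qquad D=[\Sigma^+,\Sigma^-]=\frac1{2i}[Y,X].$$

The rotated Floquet unitary is $e^{i\vartheta\hat n}Ue^{-i\vartheta\hat n}=\mathcal R^\dagger U_s\mathcal R$, where

$$U_s=e^{-i\tau H_-/2}e^{-i\tau H_+}e^{-i\tau H_-/2},\qquad\mathcal R=e^{-i\tau H_-/2}e^{-i\vartheta\hat n}.$$

The matrix $U_s$ is symmetric, so its Floquet Hamiltonian $H_s$ is real. The Magnus expansion of $\mathcal R$ is

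$$\ln\mathcal R=i(aX+bY)+i\,\frac{\vartheta-\sin\vartheta}{\lambda^2}D+O(T^3),\qquad a=\frac{\sin\vartheta}\lambda,\quad b=\frac{1-\cos\vartheta}\lambda.$$

The Baker–Campbell–Hausdorff formula then gives

$$\mathcal R=e^{ibY}e^{iaX}e^{i\alpha D}+O(T^3),\qquad\alpha=\frac{2\vartheta-\sin2\vartheta}{2\lambda^2}.$$

Since $e^{ibY}$ is real, so is

$$e^{-ibY}H_se^{ibY}=-\xi X+TH_2+T^2H_3+O(T^3),\qquad\xi=\frac{\sin\vartheta}\vartheta.$$

Here $H_k$ is a combination of nested commutators of $k$ operators $\Sigma^\pm$. The rotated Floquet Hamiltonian $\tilde H_F=\mathcal R^\dagger H_s\mathcal R$ anticommutes with $\mathcal C$, which forces $H_2=0$. Thus

$$\tilde H_F=-\xi X+T^2H_3-i\xi\alpha[X,D]+O(T^3).$$

Each term of $H_3$ is a product of three nearby $\tilde\sigma^\pm$. Applying Eq. (6) three times gives $H_3|\Lambda\rangle=-H_3^{\mathsf T}|\Lambda\rangle$. Because $H_3$ is real symmetric, it annihilates $|\Lambda\rangle$. Hence

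$$\tilde H_F|\Lambda\rangle=-i\xi\alpha XD|\Lambda\rangle+O(T^3).$$

In the chosen sector, the nullity of $\tilde H_F$ is at least the index, and for small $T$ it is at most the nullity of $X$. By assumption these agree. The pseudoinverse of $\tilde H_F$ therefore equals that of $-\xi X$, up to $O(T^2)$.

Moreover, $D|\Lambda\rangle=(i/2)XY|\Lambda\rangle$ lies in the range of $X$. The component of $|\Lambda\rangle$ outside the nullspace of $\tilde H_F$ is thus $i\alpha D|\Lambda\rangle+O(T^3)$.

It remains to compute its norm. We have $D=\sum_jD_j$, where

$$D_j=\tilde\sigma_j^z+(\tilde\sigma^+_j\tilde\sigma^-_{j+1}+{\rm h.c.}),\qquad D_{j+N}|\Lambda\rangle=D_j|\Lambda\rangle.$$

The $\tilde\sigma^z_j$ have zero mean and are uncorrelated beyond nearest neighbors. In $d_N\|\sum_{j=1}^ND_j|\Lambda\rangle\|^2$, the contributions per site are:

- $2F_{N-1}$ from $(\tilde\sigma_j^z)^2$;
- $2F_{N-2}$ from neighboring products of $\tilde\sigma^z$;
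- $2F_{N-2}$ from the hopping terms.

They sum to $2d_{N-1}$. Therefore $\|D|\Lambda\rangle\|^2=4L\,d_{N-1}/d_N$, and multiplying by $\alpha^2$ gives Eq. (18).
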